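\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\valfm}{\mathrm{val}^{\mathrm{fm}}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\psucc}{\mathtt{success}}
\newcommand{\psink}{\mathtt{sink}}
\newcommand{\pprep}{\mathtt{prepare}}
\newcommand{\phalt}{\mathtt{halt}}
\newcommand{\pstop}{\mathtt{stop}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\dol}{\texttt{\$}}

\title{Quantitative verification of probabilistic channel systems:\\
a classification of $\omega$-regular properties}
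\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nondeterministic probabilistic lossy channel systems (NPLCS's) are finite-state
programs whose fifo channels lose messages at random. Baier, Bertrand and
Schnoebelen proved that their qualitative $\omega$-regular properties are
decidable for finite-memory schedulers, and asked about quantitative
properties. We answer this question for every $\omega$-regular property. The
optimal probability of a property can be approximated if and only if it is a
safety property. It can be compared with a rational threshold if and only if the
property depends on a bounded number of steps. Both statements hold for
finite-memory schedulers and for unrestricted ones.

In particular, for every fault rate and every $\eps\in(0,1)$, no algorithm tells
optimal reachability probability $1$ from optimal reachability probability at
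most $\eps$, even with one channel and two messages. Two messages are necessary:
with a single one, the finite-memory optimum of every $\omega$-regular property
can be approximated. We also show that the threshold problem is undecidable for
fully probabilistic systems.
\end{abstract}

\section{Introduction}

Finite-state programs with reliable unbounded fifo channels can simulate Turing
machines~\cite{BZ}. If messages may be lost, reachability becomes
decidable~\cite{AJ}. Treating the losses as random events leads to two further
models. In \emph{probabilistic lossy channel systems} (PLCS's) the program also
makes its choices at random, and the semantics is a Markov chain~\cite{IN,ABRS}.
In the \emph{nondeterministic} PLCS's (NPLCS's) of Baier, Bertrand and
Schnoebelen~\cite{BBS}, a scheduler makes the choices, and the semantics is a
Markov decision process.

\paragraph{Qualitative Verification.}
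The main theorem of~\cite{BBS} concerns comparisons with $0$ and $1$. One can
decide whether some finite-memory scheduler gives an $\omega$-regular property
probability $=1$, $<1$, $=0$ or $>0$. For unrestricted schedulers these problems
are undecidable in general, but remain decidable for reachability. The
finite-memory result was extended to two-player games in~\cite{ACMS}. The article
\cite{BBS} ends by asking whether quantitative properties are decidable.

\paragraph{Quantitative Verification.}
For PLCS's, Rabinovich~\cite{Rab} showed how to approximate the probability of
any $\omega$-regular property. Abdulla, Ben Henda and Mayr~\cite{ABM} considered
the exact problem, for instance whether a probability is at least $1/2$. They
proved that the probability cannot be expressed effectively in the theory of the
reals, uniformly in the numerical parameters of the system. This excludes one
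method, but does not settle decidability.

For NPLCS's, Bertrand, Bouyer, Brihaye, Fournier and Vandenhove~\cite{BBBFV}
proved that optimal safety probabilities can be approximated. They approximate
optimal reachability probabilities under an extra hypothesis, called
non-fleeingness, and state the general case as open. A negative result for
B\"uchi properties is implicit in \cite[Section~5.3]{BBS}, but it depends on
schedulers with infinite memory and does not apply to reachability.

\paragraph{Our Contribution.}
We extend the classification of~\cite{BBS} from the thresholds $0$ and $1$ to
arbitrary thresholds and to approximation. Fix a rational fault rate and an
$\omega$-regular property $\varphi$. For the supremum of the probability of
$\varphi$, taken over all schedulers or over the finite-memory ones, the picture
is as follows (Theorem~\ref{thm-main}).
\begin{center}
\begin{tabular}{l|l|l}
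$\varphi$ & comparison with a threshold & approximation\\ \hline
bounded horizon & decidable & possible\\
safety, not bounded & undecidable & possible~\cite{BBBFV}\\
not safety & undecidable & impossible within any error $<1/2$
\end{tabular}
\end{center}
The last row includes reachability, so it answers the question of~\cite{BBBFV}.
It holds for every fault rate, with one channel and two messages. In contrast,
with one message and any number of channels, the finite-memory optimum of every
$\omega$-regular property can be approximated (Theorem~\ref{thm-unary}). Finally,
the exact problem for PLCS's is undecidable (Theorem~\ref{thm-plcs}).

Inapproximability is proved by a reduction from probabilistic
automata~\cite{CL,GO}, as it was for partially observable processes~\cite{MHC}.
There are two obstacles here. The scheduler sees everything, so it must be made
to fix the input word before any coin is tossed. Also, the only randomness comes
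from losses in a channel that the scheduler has filled itself. We extract from
these losses a coin that may fail, and whose two outcomes each have probability
at most $1/2$ outside an event of small total probability. The results on exact
thresholds use a different idea: random tags on the messages make all lossy
runs cancel.

\paragraph{Outline of the Article.}
Section~\ref{sec-model} recalls the model and Section~\ref{sec-decid} gives the
algorithms. Section~\ref{sec-gap} proves inapproximability for reachability, and
Section~\ref{sec-exact} treats exact thresholds. Section~\ref{sec-omega}
transfers these results to all $\omega$-regular properties.

\section{Nondeterministic probabilistic channel systems}
\label{sec-model}

\paragraph{Systems.}
We use the model of~\cite{BBS}. A system has finite sets of locations, channels,
messages and rules. A rule leads from one location to another and carries an
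operation: $c!m$ appends message $m$ to channel $c$, $c?m$ removes $m$ from the
head of $c$, and $\surd$ is an internal step. A receive is enabled only if its
message is at the head of the channel. Other operations are always enabled, and
every location must have a rule that is not a receive. A configuration consists
of a location and the contents of the channels. Runs start in a given initial
location, with empty channels.

The \emph{fault rate} is a number $\tau\in(0,1)$, and we write $\sigma=1-\tau$.
In one step, an enabled rule is executed. Then comes a \emph{round of losses}, in
which each message, including one that was just sent, is lost with probability
$\tau$, independently of everything else.

\paragraph{Schedulers.}
In an NPLCS, a scheduler $\U$ chooses the next rule as a function of the path so
far. This defines a probability measure $\Pr_\U$ on runs. A \emph{finite-memory}
scheduler has finitely many modes, and its choice and next mode depend only on
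the current mode and configuration. It is \emph{memoryless} if it has one mode.
The scheduler may decline an enabled receive, so the model has no emptiness test.

In a PLCS there is no scheduler. The rule is drawn among the enabled ones, with
probabilities proportional to fixed weights~\cite{ABRS}. We only need equal
weights.

\paragraph{Properties and values.}
Locations are labelled by letters of a finite alphabet $\Sigma$. A property is
an $\omega$-regular set $\varphi\subseteq\Sigma^\omega$, and a run satisfies it
if its sequence of labels does. For sets of locations we use the LTL notations
$\Diamond A$ and $\Box A$. We call $\varphi$ a \emph{safety} property if every
word outside $\varphi$ has a prefix with no extension in $\varphi$. We call it
\emph{bounded} if, for some $n$, membership depends only on the first $n$
letters. By K\"onig's lemma, $\varphi$ is bounded iff both $\varphi$ and its
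complement are safety properties. Put
\[
\val(\varphi)=\sup_{\U}\Pr\nolimits_\U(\varphi),\qquad
\valfm(\varphi)=\sup_{\U\text{ finite-memory}}\Pr\nolimits_\U(\varphi).
\]
Infima are obtained by complementing $\varphi$. A value is \emph{approximable} if
an algorithm, given the system and a rational $\eps>0$, computes it up to error
$\eps$. An algorithm \emph{separates} two classes of inputs if it answers yes on
the first and no on the second. Nothing is required on other inputs.

\paragraph{Known facts.}
We use three results of~\cite{BBS}.
\begin{itemize}
\item[(F1)] Under every scheduler and from every configuration, almost surely all
channels are simultaneously empty infinitely often (Proposition~2.4).
\item[(F2)] Let $\Safe(B)$ be the largest set $X\subseteq B$ of locations each of
which has a non-receive rule into $X$. It is computable. From $\Safe(B)$, with
any channel contents, a memoryless scheduler can stay in $B$ forever. If
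$\Safe(B)=\emptyset$, then $\Box B$ has probability $0$ under every scheduler
(Lemmas~3.2 and~4.3).
\item[(F3)] It is decidable whether some finite-memory scheduler satisfies a given
$\omega$-regular property almost surely, from a given location with empty
channels (Theorem~7.2; see also~\cite{ACMS}).
\end{itemize}

\section{Decidability results}
\label{sec-decid}

In this section $\tau$ is rational.

\subsection{Bounded and safety properties}

Approximability for safety properties is due to~\cite{BBBFV}. We include a short
proof because we also need the statement on finite memory.

\begin{proposition}\label{prop-safety}
\begin{itemize}
\item[(a)] If $\varphi$ is bounded, then $\val(\varphi)$ is a computable rational
and is attained by a finite-memory scheduler.
\item[(b)] If $\varphi$ is a safety property, then $\val(\varphi)=\valfm(\varphi)$,
and this value is approximable.
\end{itemize}
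\end{proposition}

\begin{proof}
Part (a) is backward induction on the finite tree of paths of length $n$.

For (b), take the product with a deterministic automaton for the bad prefixes, so
that $\varphi=\Box B$. Let $S=\Safe(B)$. Consider the maximal probabilities, over
the first $n$ steps, of reaching $S$ through $B$, of staying in $B$, and of
staying in $B\setminus S$. Call them $l_n$, $h_n$ and $e_n$. They are computable
by (a), and (F2) gives
\[
l_n\le\valfm(\Box B)\le\val(\Box B)\le h_n\le l_n+e_n .
\]
Suppose that $e_n\ge c>0$ for all $n$. As branching is finite, a diagonal argument
gives one scheduler with $\Pr_\U(\Box(B\setminus S))\ge c$. This contradicts
(F2), since $\Safe(B\setminus S)$ is contained in both $S$ and $B\setminus S$.
So the non-increasing sequence $e_n$ tends to $0$.
\end{proof}

\subsection{Systems with one message}

\begin{theorem}[One message]\label{thm-unary}
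For NPLCS's with one message and any number of channels, $\valfm(\varphi)$ is
approximable for every $\omega$-regular $\varphi$. So is $\val(\Diamond A)$ for
every set $A$ of locations.
\end{theorem}

After a product with a deterministic automaton, we may assume that $\varphi$ is a
Streett condition on locations. Its truth then depends only on the set of
locations visited infinitely often. Let $W$ be the set of locations from which,
with empty channels, some finite-memory scheduler satisfies $\varphi$ almost
surely. By (F3), $W$ is computable. The first lemma adapts the argument of
\cite[Theorem~6.3]{BBS}.

\begin{lemma}\label{lem-W}
$\valfm(\varphi)=\val(\Diamond W)$.
\end{lemma}

\begin{proof}
A finite-memory scheduler $\U$ induces a Markov chain on pairs of a mode and a
configuration. Only finitely many pairs have empty channels. By (F1), almost
every run enters a bottom strongly connected component containing such a pair,
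and visits all states of this component infinitely often. If the run satisfies
$\varphi$, then $\varphi$ holds almost surely from that pair, whose location is
therefore in $W$. Hence $\Pr_\U(\varphi)\le\Pr_\U(\Diamond W)$.

Conversely, let $q\in W$. The first rule of a winning scheduler for $q$ is not a
receive. It leads into $W$, because the channels are empty after that step with
positive probability. From any configuration with location in $W$, one can fire
such rules until the channels are empty, which happens almost surely, and then
play a winning scheduler. This takes finite memory. So does reaching $W$ within
$n$ steps with maximal probability, and that probability tends to
$\val(\Diamond W)$.
\end{proof}

It remains to approximate $\val(\Diamond A)$. With one message, channels are
counters. We allow them the value $\infty$, which is unaffected by sends,
receives and losses. The set $K$ of these extended configurations is compact. We
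order it componentwise, with equal locations. Note that
\begin{equation}\label{eq-below}
s_n\to s\quad\text{implies}\quad s_n\le s\text{ for all large }n.
\end{equation}
For a real function $f$ on $K$, let $Tf(s)=1$ if the location of $s$ is in $A$.
Otherwise let $Tf(s)$ be the maximum, over the rules enabled in $s$, of the
expected value of $f$ after one step. The functions $T^n0$ increase to a fixed
point $V$ of $T$, and $V(s_0)=\val(\Diamond A)$ for the initial configuration
$s_0$.

The operator $T$ preserves monotonicity: a larger configuration enables more
rules, and the losses can be coupled so that it stays larger. It also preserves
continuity, since the number of survivors among $n$ messages tends to $\infty$ in
probability as $n\to\infty$. Thus $V$ is monotone and lower semicontinuous.

For upper bounds we round large counters up, as is done for non-probabilistic
systems in~\cite{GRV}. (Stochastic monotonicity is used for Markov chains
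in~\cite{FFFY}.) Let $\rho_N$ replace every counter larger than $N$ by $\infty$.
Put $T_Nf=T(f\circ\rho_N)$ and $V_N=\lim_n T_N^n0$. Then $V_N$ is a monotone fixed
point of $T_N$, and $V_N\ge V$. Moreover, $V_N(s_0)$ is a maximal reachability
probability in a finite Markov decision process, so it is computable.

\begin{lemma}\label{lem-round}
$V_N\to V$ uniformly on $K$.
\end{lemma}

\begin{proof}
Let $K_m$ consist of the configurations with at most $m$ finite counters. It is
closed under steps and under rounding. We prove uniform convergence on $K_m$ by
induction, starting from $K_{-1}=\emptyset$. Fix $\eps>0$. Call $s\in K_m$
\emph{$R$-large} if it lies in $K_{m-1}$ or has a finite counter $\ge R$. We claim
that for some $R$,
\begin{equation}\label{eq-large}
V_N(s)\le V(s)+\eps\qquad\text{for all $N\ge R$ and all $R$-large $s$.}
\end{equation}
Otherwise take a counterexample $(N_R,s_R)$ for each $R$, and pass to a
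subsequence with $s_R\to s$. If $s$ had $m$ finite counters, then $s_R=s$ for
large $R$, and $s_R$ would not be $R$-large. So $s\in K_{m-1}$. By
\eqref{eq-below}, the induction hypothesis and lower semicontinuity,
\[
\limsup_R V_{N_R}(s_R)\le\lim_R V_{N_R}(s)=V(s)\le\liminf_R V(s_R),
\]
a contradiction. This proves \eqref{eq-large}.

Let $N\ge R$ and $g=\min(V_N,V+\eps)$. On $K_m$ we have $T_Ng\le T_NV_N=V_N$. At
an $R$-large configuration, $V_N=g$. At any other configuration of $K_m$, the next
step involves no rounding, so $T_Ng=Tg\le T(V+\eps)\le V+\eps$. Hence $T_Ng\le g$
on $K_m$. It follows that $T_N^n0\le g$ for all $n$, and so $V_N\le V+\eps$ on
$K_m$.
\end{proof}

The computable bounds $T^N0(s_0)\le\val(\Diamond A)\le V_N(s_0)$ therefore have
the same limit. With Lemma~\ref{lem-W}, this proves Theorem~\ref{thm-unary}.

\section{Inapproximability of reachability}
\label{sec-gap}

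\begin{theorem}[Reachability]\label{thm-gap}
Fix any $\tau\in(0,1)$ and $\eps\in(0,1)$. No algorithm separates the NPLCS's
with $\valfm(\Diamond\psucc)=1$ from those with $\val(\Diamond\psucc)\le\eps$.
This holds for systems with one channel and two messages, in which memoryless
schedulers approach the optimum.
\end{theorem}

The proof occupies this section.

\subsection{Coin automata}

A \emph{coin automaton} $\A$ has a finite set $S$ of states, an initial state, an
absorbing accepting state, and a transition function
$S\times\{0,1\}\times\{0,1\}\to S$. For an input $e=e_1\cdots e_n\in\{0,1\}^+$, let
$\A(e)$ be the probability that $\A$ accepts $(e_1,c_1)\cdots(e_n,c_n)$, where the
$c_j$ are independent fair bits. Put $\val(\A)=\sup_e\A(e)$.

The following lemma is known in essence~\cite{CL,GO}. We recall the
amplification, a variant of the one in~\cite{GO}, to obtain the form we need.

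\begin{lemma}\label{lem-pfa}
For each $\eps\in(0,1)$, no algorithm separates the coin automata with value $1$
from those with value at most $\eps$.
\end{lemma}

\begin{proof}
It is undecidable whether a probabilistic automaton $P$ with transition
probabilities in $\{0,\frac12,1\}$ accepts some word with probability $>1/2$; see
\cite{CL} and \cite[Theorem~1]{Rote}.

Build an automaton that reads a sequence of rounds $u_1\#\cdots u_r\#\natural$,
and rejects for good if a round is ill-formed. In each round it tosses a fair
coin and runs $P$ afresh on each $u_i$. On reading $\natural$, it accepts for good
if the coin showed heads and all $r$ runs accepted. It rejects for good if the
coin showed tails and all $r$ runs rejected. Otherwise it starts the next round.

If $P$ accepts no word with probability $>1/2$, every round is at least as likely
to reject as to accept, so the value is at most $1/2$. If $P$ accepts $u$ with
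probability $x>1/2$, repeating the round $(u\#)^r\natural$ gives acceptance
probabilities tending to $x^r/(x^r+(1-x)^r)$. So the value is $1$.

Run $m$ independent copies on the same input, and accept when all have accepted.
The value is now $1$ or at most $2^{-m}$. Finally, encode input letters by blocks
of bits of a fixed length, long enough to supply the coins for one step.
\end{proof}

\subsection{Reading a decaying channel}

Fix $\tau$ and $\eps$. Let $\gamma=\sigma^2\tau^2/768$, and choose integers
$d\ge0$ and $k\ge1$ with
\begin{equation}\label{eq-const}
\sigma^{d+1}/\tau\le\min(\eps,1/3),\qquad (1-\gamma)^k\le 1/2 .
\end{equation}
Suppose that the channel holds $w\in\{a,b\}^*$. The system makes $d+1$ internal
steps and then receives the head of the channel at every step. The $i$-th receive
comes after $d+i$ rounds of losses. Put $p_i=\sigma^{d+i}\le1/3$.

Pad $w$ to the infinite word $wa^\omega$. Let $X_i$ be the position in this word
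of the $i$-th message received, with $X_0=0$. The real system receives the same
messages while $X_i\le|w|$, and then finds the channel empty.

\begin{lemma}\label{lem-geom}
The gaps $G_i=X_i-X_{i-1}$ are independent, and
$\Pr(G_i=g)=p_i(1-p_i)^{g-1}$ for $g\ge1$.
\end{lemma}

\begin{proof}
We have $X_1=x_1,\dots,X_n=x_n$ exactly when, for each $i\le n$, the message at
$x_i$ survives $d+i$ rounds and no message strictly between $x_{i-1}$ and $x_i$
does. These conditions concern disjoint sets of messages.
\end{proof}

The next lemma says that no choice of $w$ can force two consecutive receives to
return $ab$.

\begin{lemma}\label{lem-pair}
Condition on values of $X_i$ and $X_{i+3}$ with $X_{i+3}-X_i\ge4$. For every $w$,
the probability that receives $i+1$ and $i+2$ return $a$ and $b$, in this order,
is at most $1-\gamma$.
\end{lemma}

\begin{proof}
Number the positions strictly between $X_i$ and $X_{i+3}$ from $1$ to $n$, so that
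$n\ge3$. Write $p=p_{i+1}$. By Lemma~\ref{lem-geom}, the two receives fall at
positions $x<y$ with probability proportional to the weight $\alpha^x\beta^y$,
where
\[
\alpha=\frac{1-p}{1-\sigma p},\qquad \beta=\frac{1-\sigma p}{1-\sigma^2p}.
\]
We have $1-\alpha=\tau p/(1-\sigma p)$ and $1-\beta=\sigma\tau p/(1-\sigma^2p)$.
Both denominators lie in $[\tau,1]$, so $1-p\le\alpha,\beta\le1-\sigma\tau p$.

Let $m=\min(n,\lfloor1/p\rfloor)\ge3$. The total weight is at most
\[
\Bigl(\sum_{x=1}^n(1-\sigma\tau p)^x\Bigr)^2
\le\min\Bigl(n,\frac1{\sigma\tau p}\Bigr)^2\le\frac{4m^2}{\sigma^2\tau^2}.
\]
Each pair $x<y\le m$ has weight at least $(1-p)^{2/p}\ge1/16$. At most $m^2/4$ of
these pairs carry $ab$, so at least $\binom m2-m^2/4\ge m^2/12$ do not. Their
total weight is at least $m^2/192$, which is at least a fraction $\gamma$ of the
whole.
\end{proof}

We shall turn such uncertain events into a coin by counting them modulo $2$. The
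count is biased, but discarding the count zero removes the excess.

\begin{lemma}\label{lem-parity}
Let $h$ be the number of events that occur among finitely many independent
events, of probabilities $\pi_f\le1/2$. Then $\Pr(h\text{ odd})\le1/2$ and
$\Pr(h\text{ even and }h>0)\le1/2$.
\end{lemma}

\begin{proof}
Let $D=\E(-1)^h=\prod_f(1-2\pi_f)$. Then $0\le D\le\prod_f(1-\pi_f)=\Pr(h=0)$. The
two probabilities are $(1-D)/2$ and $(1+D)/2-\Pr(h=0)$.
\end{proof}

\subsection{The reduction}

Group the receives into consecutive \emph{frames} of length $\ell=3k+1$. Receives
number $1,4,\dots,3k+1$ of a frame are its \emph{anchors}. The others form $k$
\emph{pairs}, each lying between two anchors. A frame has \emph{type $a$} if all
its anchors return $a$, \emph{type $b$} if they all return $b$, and is
\emph{mixed} otherwise. It is a \emph{hit} if all its pairs return $ab$. Types
will carry the input of $\A$, and hits will supply the coins.

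Given a coin automaton $\A$, we build an NPLCS $\N_\A$ with one channel and
messages $a,b$. Its initial location $\pprep$ has self-loops $!a$, $!b$ and
$\surd$. A chain of $d+1$ internal steps leads from $\pprep$ to a
\emph{verifier}. Each location of the verifier has exactly three rules: $?a$,
$?b$, and an internal step to $\psink$. The locations $\psink$ and $\psucc$ have
only an internal self-loop. The verifier stores a state of $\A$, initially the
initial one, and repeats the following \emph{cycle}.
\begin{enumerate}
\item \emph{Coin phase.} Read frames up to and including the first one of type
$b$. Let $h$ be the number of hits among them. If $h=0$, go to $\psink$.
Otherwise put $c=h\bmod2$.
\item \emph{Input phase.} Read further frames up to and including the first one
of type $a$. Put $e=1$ if, within this phase, a mixed frame is directly followed
by a frame of type $b$. Otherwise put $e=0$.
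\item Apply the transition of $\A$ for $(e,c)$. If the new state is accepting, go
to $\psucc$.
\end{enumerate}
Finitely many locations suffice, because only the parity of $h$ and whether
$h=0$ must be stored. For fixed $d$ and $k$, the system $\N_\A$ is computable from
$\A$.

Let $\acc(w)$ be the probability of reaching $\psucc$ when the scheduler leaves
$\pprep$ with channel contents $w$ and then receives whenever it can.

\begin{lemma}\label{lem-prepare}
In $\N_\A$ we have $\val(\Diamond\psucc)=\sup_w\acc(w)$, and memoryless schedulers
approach this value.
\end{lemma}

\begin{proof}
After $\pprep$, the only real choice is to go to $\psink$ instead of receiving,
which cannot help. This gives the upper bound.

Given $w$, let the scheduler retry until the losses cooperate, as in
\cite[Section~5.3]{BBS}. It leaves $\pprep$ if the channel holds $w$, sends the
next letter if it holds a proper prefix of $w$, and idles otherwise. The contents
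stay in the finite set of subwords of $w$. From each of them, $w$ is reached with
positive probability, through the empty word if necessary. So $w$ is reached
almost surely.
\end{proof}

\begin{proposition}[Soundness]\label{prop-sound}
For every $w$, $\acc(w)\le\val(\A)+\eps$.
\end{proposition}

\begin{proof}
Call the run \emph{tight} if $G_i=1$ holds for the three gaps between two
consecutive anchors of some frame, that is, if these anchors are at distance $3$.
By \eqref{eq-const}, this has probability at most
$\sum_i\Pr(G_i=1)=\sigma^{d+1}/\tau\le\eps$. Tightness is determined by the
positions of the anchors. Condition on these positions, and assume that the run
is not tight.

The types of all frames are now fixed. Ignoring the jumps to $\psink$ and
$\psucc$, they determine the division into phases and the input bits. Each frame
ends with an anchor, so the number $n$ of cycles completed inside $w$ is fixed
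too. If $n=0$, then $\psucc$ is not reached. Otherwise let $e=e_1\cdots e_n$ be
the input bits of these cycles.

We have conditioned on sums of disjoint groups of independent gaps, so the pairs
are independent. By Lemma~\ref{lem-pair} and \eqref{eq-const}, the frames are hits
independently, each with probability at most $1/2$. Let $C_j\in\{0,1,\bot\}$ be
the outcome of the $j$-th coin phase, where $\bot$ means $h=0$. The $C_j$ are
independent. By Lemma~\ref{lem-parity}, they take each of the values $0$ and $1$
with probability at most $1/2$.

Replacing each $\bot$ by a suitably biased independent bit therefore gives
independent fair bits $c_1,\dots,c_n$. If the verifier reaches $\psucc$ in cycle
$j$, then $c_i=C_i$ for all $i\le j$. As acceptance is absorbing, $\A$ then
accepts $(e_1,c_1)\cdots(e_n,c_n)$. So the conditional probability of success is
at most $\A(e)\le\val(\A)$.
\end{proof}

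\begin{proposition}[Completeness]\label{prop-complete}
For every input $e=e_1\cdots e_n$, $\sup_w\acc(w)\ge\A(e)$.
\end{proposition}

\begin{proof}
We draw $w$ at random, independently of the losses, from a distribution depending
on an integer $L$. It suffices to show $\liminf_{L\to\infty}\E\,\acc(w)\ge\A(e)$.
All limits below are for $L\to\infty$, with $e$, $d$ and $k$ fixed.

\emph{The word.} Let $\eta=L^{-2/(2k+1)}$, so that
\[
\eta\to0,\qquad L\eta^k\to\infty,\qquad L\eta^{k+1}\to0 .
\]
Put $N_0=0$ and $N_j=\lceil\sigma^{-(d+3jL\ell)}\rceil$ for $1\le j\le2n+1$. The
word has length $N_{2n+1}$, and \emph{zone} $j$ consists of the positions in
$(N_{j-1},N_j]$. Letters are drawn independently. The \emph{background} letter is
$a$ in odd zones and $b$ in even zones, and the other letter is a \emph{mark}. A
position is a mark with probability $\eta$ in odd zones, and with probability
$e_j\eta$ in zone $2j$.

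\emph{The positions.} By Lemma~\ref{lem-geom}, $\E X_i\le\sigma^{-(d+i)}/\tau$ and
$\Pr(X_i\le N)\le\Pr(G_i\le N)\le Np_i$. With Markov's inequality this gives, for
$1\le j\le2n+1$,
\[
\Pr\bigl(X_{(3j-1)L\ell}>N_j\bigr)\le\sigma^{L\ell}/\tau,\qquad
\Pr\bigl(X_{(3j+1)L\ell}\le N_j\bigr)\le2\sigma^{L\ell}.
\]
So with probability tending to $1$, none of these events occurs. Fix such
positions $X_i$. Call a frame \emph{inner} if it lies in one zone, and a
\emph{border} frame if it meets two zones. The frames numbered $(3j-2)L+1$ to
$(3j-1)L$ lie in zone $j$. Thus every zone has at least $L$ inner frames. At most
$(6n+4)L$ frames meet $w$, and there is at most one border frame between two
consecutive zones.

\emph{The anchors.} With probability tending to $1$, uniformly in the positions,
the following hold.
\begin{itemize}
\item[(i)] No inner frame has marks at all its anchors.
\item[(ii)] No anchor is a mark in a border frame, or in the first or last inner
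frame of a zone.
\item[(iii)] If $e_j=1$, some anchor of an inner frame of zone $2j$ is a mark.
\end{itemize}
Indeed, the failure probabilities are $O(L\eta^{k+1})$, $O(\eta)$ and at most
$n(1-\eta)^L$. Fix anchor letters satisfying (i)--(iii).

The inner frames of a zone are then mixed or of the background type, and the
first and last ones have the background type. Border frames are mixed, since they
begin and end with anchors in different zones. By induction on $j$, the $j$-th
coin phase ends with the first inner frame of zone $2j$, and the $j$-th input
phase ends with the first inner frame of zone $2j+1$.

If $e_j=0$, the only mixed frame that this input phase can contain is a border
frame, which is followed by a frame of type $a$. If $e_j=1$, the last mixed inner
frame of zone $2j$ belongs to the phase and is followed by a frame of type $b$.
In both cases the verifier reads the bit $e_j$.

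\emph{The coins.} The letters returned by the pairs are still independent. The
$j$-th coin phase contains at least $L-1$ inner frames of zone $2j-1$. Each is a
hit with probability $\pi=(\eta(1-\eta))^k\le1/4$, and $L\pi\to\infty$. The number
$h$ of hits in the phase therefore satisfies
\[
\Pr(h=0)\le(1-\pi)^{L-1}\to0,\qquad |\E(-1)^h|\le(1-2\pi)^{L-1}\to0 .
\]
The $n$ coin phases are independent, so their outcomes converge in distribution
to $n$ independent fair bits, uniformly in what we have fixed. Hence $\psucc$ is
reached with probability at least $\A(e)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
By Lemma~\ref{lem-prepare} and Propositions~\ref{prop-sound}
and~\ref{prop-complete}, the system $\N_\A$ satisfies
\[
\val(\A)\le\valfm(\Diamond\psucc)=\val(\Diamond\psucc)\le\val(\A)+\eps .
\]
Use this construction and Lemma~\ref{lem-pfa}, both with $\eps/2$ in place of
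$\eps$.
\end{proof}

\section{Undecidability of exact thresholds}
\label{sec-exact}

We now turn to two settings where values are approximable: PLCS's, and safety
properties of NPLCS's. In both, $\tau\in(0,1)$ is arbitrary and fixed.

\subsection{Cancelling the lossy runs}

A \emph{queue machine} $M$ is a deterministic program with one reliable channel
and two messages. Each location other than $\phalt$ has either a single send
rule or one receive rule for each message. Say that $M$ \emph{succeeds} if,
started with the channel empty, it reaches $\phalt$ with the channel empty. This
is undecidable, by the standard simulation of a Turing machine on a channel
(see~\cite{BZ}). That simulation keeps an end marker in the channel, so it can
erase the channel before halting.

Consider a random process that runs $M$ on a lossy channel and may be stopped
early. It attaches a \emph{tag} in $\{0,1\}$ to each message it sends. It also
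maintains the \emph{parity}, which is the sum modulo $2$ of the tags of all sends
and all receives. The \emph{untagged run} records the moves of the process and
which messages are lost when, but not the tags. Let $p$ be the probability of
reaching $\phalt$ after every message that was sent has been received.

\begin{lemma}\label{lem-tags}
Assume that, given the untagged run, the tags are independent fair bits. Then
\[
\Pr(\text{$\phalt$ with parity }0)-\Pr(\text{$\phalt$ with parity }1)=p .
\]
Moreover, $p>0$ implies that $M$ succeeds.
\end{lemma}

\begin{proof}
Fix an untagged run that reaches $\phalt$. The tag of a received message is
counted twice. So the parity is the sum of the tags of the messages that were
sent and not received. It is a fair bit if there is such a message, and it is $0$
otherwise. In the second case nothing was lost and nothing remains, so the run
follows a successful computation of $M$.
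\end{proof}

In both constructions below, a successful computation of $M$ is followed without
loss or early stop with positive probability. Hence $p>0$ iff $M$ succeeds.

\subsection{Fully probabilistic systems}

\begin{theorem}[PLCS's]\label{thm-plcs}
For each ${\bowtie}\in\{<,\le,=,\ge,>\}$, it is undecidable whether a PLCS with one
channel and four messages satisfies $\Pr(\Diamond\psucc)\bowtie1/2$.
\end{theorem}

\begin{proof}
Store the parity in the location. Replace each rule $!m$ of $M$ by the two rules
$!(m,0)$ and $!(m,1)$, and likewise for receives. Give every location of $M$
except $\phalt$ an internal rule to a new location $\pstop$. From $\pstop$, two
internal rules lead to the absorbing locations $\psucc$ and $\psink$. From
$\phalt$, an internal rule leads to $\psucc$ if the parity is $0$, and to $\psink$
otherwise. All weights are equal.

The number of enabled rules never depends on the tags, so Lemma~\ref{lem-tags}
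applies. Each step of the simulation moves to $\pstop$ with probability at least
$1/3$, so $\pstop$ or $\phalt$ is reached almost surely. Therefore
$\Pr(\Diamond\psucc)=(1+p)/2$. Exchanging the two outcomes at $\phalt$ gives
$(1-p)/2$. Each comparison, applied to one of these two systems, tells whether
$p>0$.
\end{proof}

\subsection{Safety properties}

\begin{theorem}[Safety]\label{thm-safety}
Let $\theta_\tau=\sigma(1-\sigma^2)(1+\sigma^7)$. For NPLCS's with two channels,
both $\val(\Box\neg\psink)>\theta_\tau$ and $\val(\Box\neg\psink)\ge\theta_\tau$ are
undecidable. This holds for systems in which a memoryless scheduler is optimal.
\end{theorem}

We must now produce exactly fair tags from losses, and make sure that the
scheduler gains nothing by declining a receive. The system runs $M$ on channel
$c$ and tosses coins on channel $c'$. Its \emph{ordinary} messages are the four
tagged messages, two of which we also call $a$ and $b$. There is one further
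message $\dol$. The locations $\psucc$ and $\psink$ are absorbing. The
\emph{greedy} scheduler receives whenever it can.

\paragraph{Exits.}
For a channel $x$, the gadget $\exit_+(x)$ performs $x!\dol$ and enters a location
with two rules: $x?\dol$ to $\psucc$, and $\surd$ to $\psink$. The gadget
$\exit_-(x)$ performs $x!a$ and continues as $\exit_+(x)$. If $x$ is initially
empty, the greedy scheduler reaches $\psucc$ with probability
\[
P_+=\sigma\qquad\text{and}\qquad P_-=\sigma(1-\sigma^2)
\]
respectively. If $x$ initially holds an ordinary message, no scheduler exceeds
$P_-$ in either gadget. In $\exit_+(x)$, that message must be lost in one round
while $\dol$ survives, which has probability $\sigma\tau\le P_-$. In $\exit_-(x)$,
the new $a$ must still be lost within two rounds while $\dol$ survives.

\paragraph{Reads and tosses.}
The location stores a sign $z\in\{+,-\}$. A \emph{read} on $x$ is a location with
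one rule $x?m$ for each ordinary message $m$ that can occur there, and with the
first rule of $\exit_z(x)$.

A \emph{trial} starts with $c'$ empty. It performs $c'!a$, then $c'!b$, then a
read on $c'$. If this returns $b$, the trial is \emph{short}. If it returns $a$,
a second read follows, and if that returns $b$ the trial is \emph{long}. Under the
greedy scheduler these outcomes have probabilities $\sigma(1-\sigma^2)$ and
$\sigma^4$. Both leave $c'$ empty.

A \emph{toss} consists of two trials, combined by von Neumann's trick~\cite{vN}.
It returns $0$ for short then long, and $1$ for long then short. Two trials of the
same kind lead to $\exit_z(c')$. Each of the results $0$ and $1$ has probability
$\sigma^5(1-\sigma^2)$ and takes seven steps.

\paragraph{The system.}
It starts with $z=-$ and makes one toss, setting $z=+$ if the result is $0$. It
then simulates $M$ on $c$. A send makes a toss to obtain its tag, and a receive is
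a read on $c$. At $\phalt$, the system enters $\exit_+(c')$ if the parity is $0$,
and $\exit_-(c')$ otherwise. A second version exchanges these two exits.

\begin{proof}[Proof of Theorem~\ref{thm-safety}]
Consider the greedy scheduler. It enters $\exit_\pm(x)$ only when $x$ is empty. It
enters some exit almost surely: a run that does not must send on $c$ infinitely
often, and each toss leads to an exit with a fixed positive probability. So after
every greedy path that has not entered an exit, the conditional probability of
$\Box\neg\psink$ is at least $P_-$.

Any other scheduler agrees with the greedy one until it declines a receive.
Inside an exit this leads to $\psink$. At a read it starts an exit on a nonempty
channel, which yields at most $P_-$. Hence the greedy scheduler is optimal.

The two results of a toss have the same probability and the same duration, and
losses on $c$ are independent of those on $c'$. So Lemma~\ref{lem-tags} applies,
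where the untagged run forgets the order of the two trials in each successful
toss. The first toss succeeds with probability $2\sigma^5(1-\sigma^2)$. If it
fails, the exit has sign $-$. If it succeeds, then $z$ is a fair sign that affects
only which exit is used when $\phalt$ is not reached. The exit therefore has sign
$+$ with probability $\sigma^5(1-\sigma^2)\pm p/2$, according to the version. Since
$P_+-P_-=\sigma^3$,
\[
\val(\Box\neg\psink)=P_-+\sigma^3\bigl(\sigma^5(1-\sigma^2)\pm p/2\bigr)
=\theta_\tau\pm\sigma^3p/2 .
\]
In the first version, the value exceeds $\theta_\tau$ iff $M$ succeeds. In the
second, it is at least $\theta_\tau$ iff $M$ does not succeed.
\end{proof}

\section{$\omega$-regular properties}
\label{sec-omega}

We can now state the classification. The property and the fault rate are fixed,
and the input is a labelled NPLCS.

\begin{theorem}[$\omega$-regular properties]\label{thm-main}
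Let $\varphi$ be $\omega$-regular and let $\tau\in(0,1)$ be rational. The following
hold for $v=\val(\varphi)$ and for $v=\valfm(\varphi)$.
\begin{itemize}
\item[(a)] If $\varphi$ is bounded, then $v$ is a rational that can be computed
exactly.
\item[(b)] If $\varphi$ is a safety property and is not bounded, then $v$ is
approximable, but $v>\theta_\tau$ and $v\ge\theta_\tau$ are both undecidable.
\item[(c)] If $\varphi$ is not a safety property, then for each $\eps\in(0,1)$ no
algorithm separates $v=1$ from $v\le\eps$, even with one channel and two messages.
\end{itemize}
The negative statements hold for every real $\tau\in(0,1)$.
\end{theorem}

The proof rests on the fact that every non-safety property can express
reachability.

\begin{lemma}\label{lem-transfer}
Let $\psi$ be $\omega$-regular and not a safety property. Let $\N$ be an NPLCS or a
PLCS, with a location $r$ whose only rule is an internal self-loop. One can
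compute a labelled system $\N'$ of the same kind, with the same channels and
messages, such that the probability of $\psi$ in $\N'$ equals that of $\Diamond r$
in $\N$. For NPLCS's, this holds under a translation of schedulers in both
directions that preserves finite memory.
\end{lemma}

\begin{proof}
The words all of whose prefixes have an extension in $\psi$ form an
$\omega$-regular set that strictly contains $\psi$. The difference therefore
contains a word $xy^\omega$, with $x,y$ finite and nonempty. Take a deterministic
automaton for $\psi$. After replacing $x$ by some $xy^i$ and $y$ by some $y^j$, we
may assume that $x$ and $xy$ lead to the same state. This state accepts some
ultimately periodic word $z$. Thus
\[
xy^\omega\notin\psi,\qquad xy^nz\in\psi\quad\text{for all }n\ge0 .
\]
The system $\N'$ begins with a chain of internal steps whose labels spell $x$. It
then runs $\N$ together with a step counter modulo $|y|$, starting from $0$. The
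location $(q,i)$ is labelled by letter $i+1$ of $y$. The exception is $(r,0)$,
which is replaced by a lasso of internal steps spelling $z$.

A run is labelled $xy^nz$ for some $n$ if it reaches $r$, and $xy^\omega$
otherwise. The added components offer no choices, and finite memory can track
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\textbf{ad (a).} This is Proposition~\ref{prop-safety}(a).

\textbf{ad (b).} Approximability is Proposition~\ref{prop-safety}(b). Since
$\varphi$ is not bounded, its complement $\psi$ is not a safety property. Apply
Lemma~\ref{lem-transfer}, with $r=\psink$, to the systems of
Theorem~\ref{thm-safety}. The probability of $\varphi$ in $\N'$ is that of
$\Box\neg\psink$ in $\N$.

\textbf{ad (c).} Apply Lemma~\ref{lem-transfer}, with $\psi=\varphi$ and
$r=\psucc$, to the systems of Theorem~\ref{thm-gap}.
\end{proof}

\begin{corollary}[Threshold problems]
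Fix an $\omega$-regular $\varphi$, a rational $\tau\in(0,1)$ and
${\bowtie}\in\{<,\le,\ge,>\}$. Given a system and a rational $\theta$, each of the
following is decidable if and only if $\varphi$ is bounded:
\begin{itemize}
\item[(a)] whether some scheduler of an NPLCS satisfies
$\Pr_\U(\varphi)\bowtie\theta$;
\item[(b)] whether some finite-memory scheduler of an NPLCS does;
\item[(c)] whether a PLCS satisfies $\Pr(\varphi)\bowtie\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
By complementing $\varphi$, we may assume that $\bowtie$ is $\ge$ or $>$. For
bounded $\varphi$, unfold the system to finite depth. Let $\varphi$ be unbounded.

If $\varphi$ is a safety property, then (a) and (b) follow from
Theorem~\ref{thm-main}(b), because a finite-memory scheduler is optimal in the
systems used there. Otherwise, an algorithm for $\theta=1/2$ would separate value
$1$ from value at most $1/3$, contrary to Theorem~\ref{thm-main}(c).

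For (c), at least one of $\varphi$ and its complement is not a safety property.
Combine Lemma~\ref{lem-transfer} with Theorem~\ref{thm-plcs}.
\end{proof}

\section{Conclusion}

The restriction to finite-memory schedulers makes qualitative verification of
NPLCS's decidable, but it does not help with quantitative verification. Exact
thresholds are decidable only for bounded properties, and approximation is
possible only for safety properties. In particular, the approximation algorithm
for reachability in~\cite{BBBFV} cannot be extended to all NPLCS's. It can be
replaced by a general one when there is a single message.

Three finer questions are not settled here. Theorem~\ref{thm-safety} uses two
channels, and we do not know whether one suffices for both comparisons. With one
message, we have not shown that $\val(\varphi)$ is approximable for all
$\omega$-regular $\varphi$ when schedulers have unbounded memory. Finally,
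Theorem~\ref{thm-gap} excludes a uniform algorithm, but does not exhibit a single
system with rational fault rate whose value is a non-computable real.

\end{document}
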